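\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{Multiplication in List Coloring Fails in Every Finite Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s, Rubin and Taylor asked whether $(a:b)$-choosability implies
$(am:bm)$-choosability. Counterexamples are known, and we study which sets of
multipliers $m$ can fail for a single graph. For every integer $k\ge3$ and
every finite set $B$ of positive integers, we construct a graph whose $m$-fold
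choice number is $km+1$ for $m\in B$ and $km$ for every other $m$.
Thus $(kn:n)$-choosability does not follow even from
$(km:m)$-choosability for all $m\ne n$. The condition $k\ge3$ is best possible.
More generally, whenever $a=3b$ or $a\ge4b$, there is a graph that is
$(am:bm)$-choosable if and only if $m\notin B$. In particular, the question of
Erd\H{o}s, Rubin and Taylor has a negative answer for all these pairs $(a,b)$
and every $m\ge2$. For $b\ge2$, the counterexamples of Hu and Li require $a$
to be superexponential in $b$.
\end{abstract}

\smallskip
\noindent\textbf{Keywords:} list coloring; multiple list coloring;
$(am:bm)$-conjecture

\section{Introduction}

Graphs are finite and simple. Suppose that each vertex $v$ of a graph $G$ has a
finite list $L(v)$ of colors. An \emph{$(L:m)$-coloring} selects an $m$-set
$\phi(v)\subseteq L(v)$ for each $v$ so that adjacent vertices receive disjoint
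sets. For a function $f$ on $V(G)$, we call $G$ \emph{$(f:m)$-choosable} if
such a coloring exists whenever $|L(v)|=f(v)$ for all $v$. When $f$ is a
constant $a$, this is the usual $(a:m)$-choosability, and $k$-choosable means
$(k:1)$-choosable. The \emph{$m$-fold choice number} $\ch_m(G)$ is the least
$a$ for which $G$ is $(a:m)$-choosable. We write $\chi_f(G)$ for the fractional
chromatic number.

The $(am:bm)$-conjecture, which goes back to a question of Erd\H{o}s, Rubin and
Taylor~\cite{ERT}, states that an $(a:b)$-choosable graph is
$(am:bm)$-choosable for every $m\ge1$. It holds for $(a,b)=(2,1)$ by a theorem
of Tuza and Voigt~\cite{TV}. Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS} disproved it
for $a\ge4$, $b=1$ and $m=2$. Recently, Hu and Li~\cite{HL} and Gu and
Xu~\cite{GX} disproved it for $b=1$, every $a\ge3$ and every $m\ge2$.
For general $b$, Hu and Li found counterexamples when
$a\ge(6m\eta)^{\eta+3}$, where $\eta=4b+\lceil4b/(m-1)\rceil$.

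Each of these theorems compares one multiplier $m$ with the multiplier $1$.
They leave room for many weaker multiplication rules. For example, a graph
that is both $(km:m)$-choosable and $(km':m')$-choosable might have to be
$(k(m+m'):m+m')$-choosable. Or it might be enough to verify
$(km:m)$-choosability for the first few values of $m$.
To treat all such rules at once, define the \emph{exceptional set}
\[
 B_{a,b}(G)=\{m\ge1: G\text{ is not $(am:bm)$-choosable}\}.
\]
The conjecture asserted that $B_{a,b}(G)$ is empty unless it contains $1$.

\begin{question}\label{q:sets}
For given $a$ and $b$, which sets occur as $B_{a,b}(G)$?
\end{question}

Our first theorem shows that, for $b=1$ and $a\ge3$, every finite set occurs.

\begin{theorem}\label{thm:integer}
Let $k\ge3$ be an integer and let $B$ be a finite set of positive integers.
There is a graph $G$ such that, for every $m\ge1$,
\[
 \ch_m(G)=
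 \begin{cases}
  km+1,& m\in B,\\
  km,& m\notin B.
 \end{cases}
\]
\end{theorem}

Taking $B=\{n\}$ rules out every multiplication rule at the ratio $k$: a graph
can be $(km:m)$-choosable for all $m\ne n$ and still fail at $m=n$.
Theorem~\ref{thm:integer} is false for $k=2$, since $B=\{2\}$ is excluded
by~\cite{TV}. The next theorem covers every initial multiplicity $b$ and every
rational ratio that is at least four.

\begin{theorem}\label{thm:rational}
Let $a$ and $b$ be positive integers with $a=3b$ or $a\ge4b$. For every finite
set $B$ of positive integers, there is a $5$-colorable graph $G$ with
$B_{a,b}(G)=B$.
\end{theorem}

The choice $B=\{m\}$ gives the following.

\begin{corollary}\label{cor:ERT}
If $a=3b$ or $a\ge4b$, then for every $m\ge2$ there is an $(a:b)$-choosable
graph that is not $(am:bm)$-choosable.
\end{corollary}

The restriction to finite sets is natural in view of the work of Alon, Tuza
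and Voigt~\cite{ATV}. If $\chi_f(G)>a/b$, then every multiplier is exceptional.
If $\chi_f(G)<a/b$, then only finitely many are. In the latter case we obtain a
complete answer to Question~\ref{q:sets} for all ratios above five.

\begin{corollary}\label{cor:char}
Let $a>5b$. A set of positive integers equals $B_{a,b}(G)$ for some graph $G$
with $\chi_f(G)<a/b$ if and only if it is finite.
\end{corollary}

\begin{proof}
Finite sets occur by Theorem~\ref{thm:rational}. For the converse we recall the
standard argument. If $\chi_f(G)<a/b$, there is a random independent set that
contains each vertex with probability greater than $b/a$. Given lists of size
$am$, sample such a set independently for each color, and offer the color to
the vertices of its set. By the Chernoff bound, for all large $m$ there is an
outcome in which every vertex is offered at least $bm$ colors from its list.
\end{proof}

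Two cases of Question~\ref{q:sets} are not settled here.

\begin{question}\label{q:open}
Does every finite set occur when $2<a/b<4$ and $a/b\ne3$? Which infinite sets
occur when $\chi_f(G)=a/b$?
\end{question}

For the ratio two, see~\cite{Cranston,GT,MPZ}. Our results concern where
multiplication fails, and not by how much. In particular, they do not improve
the bounds in~\cite{GX,HL} on the strong fractional choice number of
$k$-choosable graphs.

The constructions in~\cite{DHS,GX,HL} attach a gadget to a set of root vertices
once for every possible coloring of the roots. We add a second set of roots
with a carefully limited number of gadgets. For a random coloring of these
roots, the probability that a gadget can be made uncolorable is governed by a
function of $m$ with a unique maximum at a prescribed integer $n$. The number
of gadgets is then large enough for $m=n$ and too small for every other $m$.
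The difficulty is to make this function \emph{increase} for $m<n$. It comes
from the probability that a random $m$-subset of a $3m$-set misses two given
elements, which increases strictly with $m$. For one given element the
probability is constant. We therefore need a gadget that survives the loss of
one color, but not of two, at every multiplicity. We prove that the triangular
prism used by Hu and Li~\cite{HL} has this property for suitable list sizes.

Theorem~\ref{thm:integer} is proved in Section~\ref{sec:integer}.
In Section~\ref{sec:rational} we reduce nonintegral ratios to integral ones and
deduce Theorem~\ref{thm:rational}.

\section{Proof of Theorem~\ref{thm:integer}}\label{sec:integer}

We begin with the gadget. Let $H$ consist of two triangles $uvw$ and $xyz$ and
the three edges $ux,vy,wz$, and let
\[
 f_H(u)=f_H(w)=f_H(x)=3,\qquad f_H(v)=f_H(y)=f_H(z)=2.
\]
For lists on $H$ we abbreviate $L(u)$ to $L_u$, and so on. The graph $H$ is the
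line graph of $K_{2,3}$, so Galvin's method applies. We use it in the following
form, which is obtained by giving each color in turn to a stable matching of
the uncolored edges whose lists contain it.

\begin{lemma}[\cite{Galvin}]\label{lem:galvin}
Let $M$ be a bipartite multigraph with a linear order on the edges at each
vertex. Suppose that the size of the list of each edge $e$ exceeds the number
of edges that precede $e$ at one or both of its ends. Then $M$ has a proper
edge-coloring from these lists.
\end{lemma}

Suppose that each vertex of $H$ demands a nonnegative number of colors, denoted
by $d_u,\ldots,d_z$. Define the \emph{surpluses}
\[
 \begin{aligned}
 \sigma_u&=|L_u|-d_u-d_v-d_x,&
 \sigma_v&=|L_v|-d_v-d_y,&
 \sigma_w&=|L_w|-d_u-d_v-d_w,\\
 \sigma_x&=|L_x|-d_x-d_y-d_z,&
 \sigma_y&=|L_y|-d_y-d_z,&
 \sigma_z&=|L_z|-d_w-d_z.
 \end{aligned}
\]

\begin{lemma}\label{lem:demands}
The demands can be met from the lists, with disjoint sets on adjacent vertices,
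if either of the following holds.
\begin{itemize}
\item[\rm(I)] All six surpluses are nonnegative.
\item[\rm(II)] We have $\sigma_u\ge-1$, $\sigma_y\ge1$, the other four
surpluses are nonnegative, $d_x\ge1$, and $|L_x|\ge d_u+d_x+d_z$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each edge of $K_{2,3}$ by as many parallel copies as it demands. At the
five vertices of $K_{2,3}$, order the parallel classes as
\[
 (v,u,w),\qquad (z,y,x),\qquad (x,u),\qquad (y,v),\qquad (w,z).
\]
Under (I), Lemma~\ref{lem:galvin} applies directly. Under (II), take one copy
$x^*$ of $x$. Move it between the classes $z$ and $y$ in the second order, and
after the class $u$ in the third order. Each copy of $u$ loses one predecessor,
each copy of $y$ gains one, and $x^*$ is preceded only by copies of $u,x,z$.
Thus Lemma~\ref{lem:galvin} applies again.
\end{proof}

\begin{lemma}\label{lem:prism}
Let $m\ge1$. Consider list assignments $L$ on $H$ in which every vertex other
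than $u$ has the list size given by $mf_H$.
\begin{itemize}
\item[\rm(a)] If $|L_u|\ge3m-1$, then $H$ has an $(L:m)$-coloring.
\item[\rm(b)] For some such $L$ with $|L_u|=3m-2$, there is no $(L:m)$-coloring.
\end{itemize}
\end{lemma}

\begin{proof}
For (b), we use the lists and weights of Hu and Li~\cite{HL} with different
part sizes. Take disjoint sets $A_1,A_2,A_3,A_4$ of sizes $m-1,1,1,2m-1$, and put
\[
 L_u=A_1\cup A_4,\quad L_z=A_2\cup A_4,\quad L_v=L_y=A_3\cup A_4,\quad
 L_w=L_x=A_1\cup A_2\cup A_3\cup A_4.
\]
Give weight $1$ to $w,x$ and weight $2$ to the other vertices. An independent
set of vertices whose lists contain a given color of $A_1,A_2,A_3,A_4$ has
weight at most $2,2,3,4$, respectively. An $(L:m)$-coloring would therefore give
$10m\le2(m-1)+2+3+4(2m-1)=10m-1$, a contradiction.

For $m=1$, statement (a) is a result of Isaak~\cite{Isaak}; see also~\cite{HL}.
Let $m\ge2$, and assume that $|L_u|=3m-1$. Initially all demands equal $m$, and
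\[
 \sigma=(\sigma_u,\sigma_v,\sigma_w,\sigma_x,\sigma_y,\sigma_z)=(-1,0,0,0,0,0).
\]
To \emph{give} a color to an independent set $I$ means to assign it to the
vertices of $I$, lower their demands by one, and delete it from their lists and
the lists of their neighbors. Below, $L_u,\ldots,L_z$ denote the original lists.

Let $E=L_z\setminus L_y$. If some $c\in E$ falls under a row of the following
table, we give it to the indicated set and finish by Lemma~\ref{lem:demands}.
\begin{center}
\begin{tabular}{llll}
\toprule
Position of $c$ & Given to & New $\sigma$ is at least & Condition\\
\midrule
$c\in L_v$ & $\{v,z\}$ & $(-1,0,0,0,1,0)$ & (II)\\
$c\in L_u\setminus L_v$ & $\{u,z\}$ & $(-1,0,0,0,1,0)$ & (II)\\
$c\notin L_u\cup L_v\cup L_w$ & $\{z\}$ & $(-1,0,0,0,1,0)$ & (II)\\
$c\in(L_w\cap L_x)\setminus(L_u\cup L_v)$ & $\{w,x\}$ & $(0,0,0,0,0,0)$ & (I)\\
\bottomrule
\end{tabular}
\end{center}
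In each use of (II), here and in the next table, we have $d_x=m$ and
$d_z\le m-1$, and the list of $x$ has lost at most one color. Hence the last two
requirements of (II) hold. We may now assume that
\begin{equation}\label{eq:E}
 E\subseteq L_w\setminus(L_u\cup L_v\cup L_x).
\end{equation}

Suppose next that there are colors $c\in E$ and
$c'\in(L_u\cup L_v)\setminus L_w$. Give $c$ to $\{z\}$. By~\eqref{eq:E}, this
yields $\sigma=(-1,0,-1,1,1,0)$. Then give $c'$ according to the following
table, whose rows cover all possibilities.
\begin{center}
\begin{tabular}{llll}
\toprule
Position of $c'$ & Given to & New $\sigma$ is at least & Condition\\
\midrule
$c'\in L_u\setminus L_v$ & $\{u\}$ & $(-1,0,0,0,1,0)$ & (II)\\
$c'\in L_v\setminus L_y$ & $\{v\}$ & $(-1,0,0,1,1,0)$ & (II)\\
$c'\in L_v\cap L_y\cap L_z$ & $\{v,z\}$ & $(-1,0,0,1,1,0)$ & (II)\\
$c'\in(L_u\cap L_v\cap L_y)\setminus L_z$ & $\{u,y\}$ & $(-1,0,0,1,1,0)$ & (II)\\
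$c'\in(L_v\cap L_y)\setminus(L_u\cup L_z)$ & $\{v\}$ & $(0,0,0,1,0,0)$ & (I)\\
\bottomrule
\end{tabular}
\end{center}

It remains to treat the case in which $E=\varnothing$ or
$L_u\cup L_v\subseteq L_w$. By~\eqref{eq:E} and the list sizes, we then have
\begin{equation}\label{eq:last}
 L_y=L_z,\qquad\text{or}\qquad
 |E|=1,\quad L_w=L_u\cup E,\quad L_v\subseteq L_u.
\end{equation}
Choose an $m$-set $\phi(x)\subseteq L_x\setminus L_y$. We shall choose an $m$-set
$\phi(z)\subseteq L_y\cap L_z$ and put $\phi(y)=L_y\setminus\phi(z)$. This leaves
the lists
\[
 L'_u=L_u\setminus\phi(x),\qquad L'_v=L_v\setminus\phi(y),\qquad
 L'_w=L_w\setminus\phi(z),
\]
of sizes at least $2m-1$, $m$ and $2m$. By Hall's theorem, the coloring extends
to the triangle $uvw$ provided that
\begin{equation}\label{eq:hall}
 |L'_u\cup L'_v|\ge2m\qquad\text{and}\qquad|L'_u\cup L'_v\cup L'_w|\ge3m.
\end{equation}

Let $A=(L_y\cap L_w)\setminus(L_u\cup L_v)$. This set is empty in the second
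alternative of~\eqref{eq:last}. If $|A|\ge m$, then $L_y=L_z$, and we arrange
that $\phi(y)\subseteq A$. Now $L'_v=L_v$, and $\phi(y)$ is a subset of $L'_w$
disjoint from $L_v$. Thus~\eqref{eq:hall} holds.

If $|A|<m$, then $(L_y\cap L_z)\setminus A$ has at least $m$ colors, and we
choose $\phi(z)$ inside it. Every color of $L_w\cap\phi(z)$ then lies in
$L'_u\cup L'_v$, which gives the second inequality in~\eqref{eq:hall}. The first
is immediate unless $|L'_u|=2m-1$. In that case fix $c\in L_v\setminus L'_u$.
It suffices to ensure that $c\notin\phi(y)$, which is automatic if
$c\notin L_y$. If $c\in L_y$, then $c\notin\phi(x)$, so $c\notin L_u$. Hence the
first alternative of~\eqref{eq:last} holds. Since $c\notin A$, we can include $c$
in $\phi(z)$.
\end{proof}

We next describe how the loss of colors travels along a path. Forcing colors in
this way is a familiar device going back to~\cite{ERT}. Fix a multiplicity $m$.
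Let $R$ be a graph with lists $L$ and with some distinguished vertices, called
\emph{ports}. To \emph{attach} $R$ to an outside vertex is to join that vertex
to all ports. A set $Z$ of colors is
\begin{itemize}
\item a \emph{guard} for $R$ if, for every $m$-set $S$ disjoint from $Z$, some
$(L:m)$-coloring of $R$ uses no color of $S$ on the ports;
\item \emph{forced} by $R$ if every $(L:m)$-coloring of $R$ uses all colors of
$Z$ on the ports.
\end{itemize}
If $R$ is attached to a vertex and we delete a guard from the list of that
vertex, then every coloring of the rest of the graph extends to $R$. A forced
set, on the other hand, cannot be used at that vertex.

\begin{lemma}\label{lem:edge}
Let $R$ be an edge $hg$ with port $g$, and let $0\le s\le m$.
\begin{itemize}
\item[\rm(a)] If $|L(h)|\ge2m-s$ and $|L(g)|\ge2m$, then $R$ has a guard of
size $s$.
\item[\rm(b)] If $L(h)=A$ and $L(g)=A\cup Z$, where $|A|=2m-s$ and $|Z|=s$, then
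$Z$ is forced.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), shrink $L(h)$ to size $2m-s$ and take an $s$-set
$Z\subseteq L(g)\setminus L(h)$. Given an $m$-set $S$ disjoint from $Z$, choose
an $m$-set $\phi(g)$ with $Z\subseteq\phi(g)\subseteq L(g)\setminus S$. At least
$2m-s-(m-s)=m$ colors remain for $h$. In (b), the two vertices need $2m$ distinct
colors, so they use all of $A\cup Z$.
\end{proof}

When other graphs are attached to $h$ or $g$, we apply Lemma~\ref{lem:edge}
after deleting their guards, or their forced sets, from the lists. The
conclusion then holds for the whole graph with port $g$.

Two probabilities drive the construction. A uniformly random $m$-subset of a
$3m$-set misses a given pair with probability $q(m)$, and a given $m$-set with
probability $p(m)$, where
\[
 q(m)=\frac{2m(2m-1)}{3m(3m-1)},\qquad
 p(m)=\binom{2m}{m}\Big/\binom{3m}{m}.
\]

\begin{lemma}\label{lem:peak}
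For every $n\ge1$ there are integers $\lambda_1\ge0$ and $\lambda_2\ge1$, with
$\lambda_1=0$ if $n=1$, and a real number $0<\theta<1$, such that
$\pi(m)=q(m)^{\lambda_1}p(m)^{\lambda_2}$ satisfies
\[
 \pi(m)\le\pi(n)\,\theta^{|m-n|}\qquad\text{for every }m\ge1.
\]
\end{lemma}

\begin{proof}
Direct calculation gives
\[
 \frac{q(m+1)}{q(m)}=1+\frac1{6m^2+m-2},\qquad
 \frac{p(m)}{p(m+1)}=\frac3{16}\left(9-\frac1{(2m+1)^2}\right).
\]
Let $\alpha_m$ and $\beta_m$ be the logarithms of these two ratios. Both are
positive, $\alpha_m$ is strictly decreasing, and $\beta_m$ is strictly
increasing. If $n=1$, take $\lambda_1=0$ and $\lambda_2=1$. Otherwise choose
them so that
\[
 \beta_{n-1}/\alpha_{n-1}<\lambda_1/\lambda_2<\beta_n/\alpha_n.
\]
The sequence $\log(\pi(m+1)/\pi(m))=\lambda_1\alpha_m-\lambda_2\beta_m$ is
decreasing. It is positive for $m<n$ and negative for $m\ge n$, and hence it is
bounded away from zero. The assertion follows.
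\end{proof}

The following lemma is the core of the paper.

\begin{lemma}\label{lem:core}
For every $n\ge1$ there are a $3$-colorable graph $F$ and a function
$f:V(F)\to\{1,2,3\}$ such that $F$ is $(mf:m)$-choosable if and only if $m\ne n$.
Moreover, $F$ is $(nf+1:n)$-choosable.
\end{lemma}

\begin{proof}
If $n\ge2$, let $\tau=2$ and let $T$ be the prism $H$ with $f=f_H$. If $n=1$, let
$\tau=1$ and let $T$ be a single vertex $u$ with $f(u)=1$. By
Lemma~\ref{lem:prism}, in both cases $T$ has the following properties.
\begin{itemize}
\item[(T1)] For every $m$, lists of sizes $mf$ admit an $m$-fold coloring of
$T$ even after fewer than $\tau$ colors are deleted at $u$.
\item[(T2)] Some lists $L^*$ of sizes $nf$, except that
$|L^*(u)|=nf(u)-\tau$, admit no $n$-fold coloring of $T$.
\end{itemize}
Take $\lambda_1,\lambda_2,\theta,\pi$ from Lemma~\ref{lem:peak}. For a positive
integer $t$, put
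\[
 D_1=\lambda_1t,\qquad D_2=\lambda_2t,\qquad D=D_1+D_2,\qquad
 N=\left\lceil\frac{3nD}{\pi(n)^t}\right\rceil\le\frac{4nD}{\pi(n)^t}.
\]
Fix $t\ge n$ so large that
\begin{equation}\label{eq:t}
 4nD\,(\mathrm e^2D)^{n+1}\,\theta^t<1,
\end{equation}
where $\mathrm e$ is the base of the natural logarithm.

The graph $F$ has independent \emph{roots} $r_1,\ldots,r_D$ with $f(r_i)=3$, and
$N$ disjoint \emph{branches}. Each branch contains a copy of $T$ and a path
\[
 g_0\,h_1\,g_1\,h_2\,g_2\cdots h_D\,g_D\,u
\]
ending at the vertex $u$ of that copy. We put $f(g_0)=1$ and $f(h_i)=3$, and
complete the branch as follows.
\begin{itemize}
\item For $1\le i\le D_1$, put $f(g_i)=3$ and join both $h_i$ and $g_i$ to $r_i$.
\item For $D_1<i\le D$, put $f(g_i)=2$. Add vertices $h'_i,g'_i$ with
$f(h'_i)=2$ and $f(g'_i)=3$, the triangle $r_ih'_ig'_i$, and the edge $g'_ih_i$.
\end{itemize}
Give one color to the roots, a second to all $h_i,h'_i$, and a third to all
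$g_i,g'_i$. This extends to the copies of $T$, so $F$ is $3$-colorable.

\medskip
\noindent\emph{The graph $F$ is $(mf:m)$-choosable for $m\ne n$.}
Let $L$ be a list assignment with sizes $mf$. Choose the sets $\phi(r_i)$
independently and uniformly among the $m$-subsets of $L(r_i)$, and forbid these
colors at the neighbors of the roots.

Fix a branch. Let $R_i$ consist of its vertices $g_j,h_j,g'_j,h'_j$ with $j\le i$,
and let $g_i$ be its port. We construct a guard $Z_i$ for $R_i$, of size $s_i$,
depending only on $L$ and $\phi(r_1),\ldots,\phi(r_i)$. Start with $Z_0=L(g_0)$
and $s_0=m$.

For $i\le D_1$, choose a subset $A$ of $L(h_i)\setminus Z_{i-1}$ of size
$3m-s_{i-1}$, and a set $X_i\subseteq L(r_i)\setminus A$ of size $s_{i-1}$. Both
choices are made before $\phi(r_i)$ is revealed. Put
$\ell_i=|\phi(r_i)\cap X_i|$. Then
\[
 |A\setminus\phi(r_i)|\ge3m-s_{i-1}-(m-\ell_i)=2m-(s_{i-1}-\ell_i),
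\]
and $g_i$ retains at least $2m$ colors. Lemma~\ref{lem:edge}(a) gives a guard of
size
\[
 s_i=s_{i-1}-\ell_i=|X_i\setminus\phi(r_i)|.
\]
Conditionally on the earlier roots, each pair in $X_i$ is missed by $\phi(r_i)$
with probability $q(m)$. Consequently,
\begin{equation}\label{eq:pairs}
 \Pr(s_{D_1}\ge2)\le\mathbb E\binom{s_{D_1}}2=\binom m2q(m)^{D_1}.
\end{equation}

For $i>D_1$, choose an $m$-set $X_i\subseteq L(r_i)\setminus L(h'_i)$, depending
only on $L$, and again put $\ell_i=|\phi(r_i)\cap X_i|$. The vertices $h'_i$ and
$g'_i$ retain at least $m+\ell_i$ and $2m$ colors, so the edge $h'_ig'_i$ has a
guard of size $m-\ell_i$. After deleting this guard and $Z_{i-1}$, the vertex
$h_i$ retains at least $2m-(s_{i-1}-\ell_i)$ colors. Hence we obtain a guard for
$R_i$ of size
\[
 s_i=\max\{0,s_{i-1}-\ell_i\}.
\]
For these indices $i$, the variables $\ell_i$ are independent of one another and
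of $s_{D_1}$, and
\[
 \Pr(\ell_i=j)=\binom mj\binom{2m}{m-j}\Big/\binom{3m}m\le p(m)\binom mj.
\]
Vandermonde's identity now gives
\begin{equation}\label{eq:misses}
 \Pr\Bigl(\sum_{i>D_1}\ell_i\le m\Bigr)
 \le p(m)^{D_2}\sum_{j=0}^m\binom{mD_2}j\le p(m)^{D_2}(\mathrm eD)^m.
\end{equation}

By (T1), the coloring of the roots extends to the branch unless $s_D\ge\tau$.
This event requires both $s_{D_1}\ge\tau$ and $\sum_{i>D_1}\ell_i\le m$. We apply
\eqref{eq:misses}, together with~\eqref{eq:pairs} when $n\ge2$, and recall that
$D_1=0$ when $n=1$. It follows that
\[
 \Pr(s_D\ge\tau)\le m^2(\mathrm eD)^m\pi(m)^t\le(\mathrm e^2D)^m\pi(m)^t.
\]
Since $m\ne n$, we have $m\le(n+1)|m-n|$. By Lemma~\ref{lem:peak}
and~\eqref{eq:t}, the probability that the coloring fails to extend to some
branch is at most
\[
 4nD\,(\mathrm e^2D)^m\,\theta^{t|m-n|}
 \le\bigl(4nD\,(\mathrm e^2D)^{n+1}\,\theta^t\bigr)^{|m-n|}<1.
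\]
Thus $F$ has an $(L:m)$-coloring.

\medskip
\noindent\emph{The graph $F$ is not $(nf:n)$-choosable.}
Give the roots disjoint lists $C_1,\ldots,C_D$ of size $3n$. For each branch,
choose sets $X_i\subseteq C_i$ independently and uniformly, of size $\tau$ for
$i\le D_1$ and of size $n$ for $i>D_1$. Say that the branch \emph{catches} a
coloring $\phi$ of the roots if $\phi(r_i)\cap X_i=\varnothing$ for every $i$.
As $\tau=2$ whenever $D_1>0$, this has probability
$q(n)^{D_1}p(n)^{D_2}=\pi(n)^t$. A fixed $\phi$ escapes all branches with
probability at most
\[
 (1-\pi(n)^t)^N\le\mathrm e^{-3nD},
\]
and there are only $\binom{3n}n^D<\mathrm e^{3nD}$ colorings of the roots. We can
therefore fix the sets $X_i$ so that every coloring of the roots is caught.

In each branch, take pairwise disjoint sets $Z_i,Z'_i,A_i$ of new colors, of
sizes $\tau$, $n$ and $2n-\tau$, respectively. Let $L(g_0)$ be an $n$-set
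containing $Z_0$. For $i\le D_1$, put
\[
 L(h_i)=(C_i\setminus X_i)\cup Z_{i-1},\qquad L(g_i)=(C_i\setminus X_i)\cup Z_i.
\]
For $i>D_1$, put
\[
 \begin{aligned}
 L(h'_i)&=C_i\setminus X_i,& L(g'_i)&=(C_i\setminus X_i)\cup Z'_i,\\
 L(h_i)&=A_i\cup Z_{i-1}\cup Z'_i,& L(g_i)&=A_i\cup Z_i.
 \end{aligned}
\]
On $T$, use the lists $L^*$ from (T2), written in further new colors, and add
$Z_D$ to the list of $u$. All lists have the sizes given by $nf$.

Suppose that $\phi$ is an $(L:n)$-coloring, and consider a branch that catches
its restriction to the roots. Then $\phi(r_i)\subseteq C_i\setminus X_i$ for all
$i$. We show by induction that $Z_i\subseteq\phi(g_i)$, which is clear for $i=0$.
If $i\le D_1$, then $h_i$ cannot use $Z_{i-1}$, so the triangle $r_ih_ig_i$ uses
all $3n$ colors of $(C_i\setminus X_i)\cup Z_i$. Hence $Z_i\subseteq\phi(g_i)$.
If $i>D_1$, the same count in the triangle $r_ih'_ig'_i$ gives
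$\phi(g'_i)=Z'_i$. Thus $\phi(h_i)\subseteq A_i$, and Lemma~\ref{lem:edge}(b)
completes the induction. In particular, $u$ uses no color of $Z_D$,
contradicting (T2).

\medskip
\noindent\emph{The graph $F$ is $(nf+1:n)$-choosable.}
Color the roots arbitrarily, and construct guards as before, starting with an
$n$-subset of $L(g_0)$. Each vertex $h_i$ has $3n+1$ colors. It loses at most
$s_{i-1}$ of them to $Z_{i-1}$, and at most $n$ to $\phi(r_i)$ or to the guard of
$h'_ig'_i$. We may therefore take $s_i=\max\{0,s_{i-1}-1\}$. Since $D\ge n$, we
reach $s_D=0$, and (T1) applies in every branch.
\end{proof}

It remains to make the list sizes uniform. The construction is that of
Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS} and Hu and Li~\cite{HL}. We include the
proof because we need to control all multiplicities at once.

\begin{lemma}\label{lem:lift}
Let $a,b,n$ be positive integers. Let $F$ be a graph, and let $f\ge1$ be a
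function on $V(F)$ such that $j(v)=a/b-f(v)$ is a nonnegative integer for every
$v$. Suppose that $F$ is not $(bnf:bn)$-choosable. Then there is a graph $G$ with
$\chi(G)\le\chi(F)+1$ that is not $(an:bn)$-choosable, but is
$(am+t:bm)$-choosable for all $m\ge1$ and $t\ge0$ for which $F$ is
$(bmf+t:bm)$-choosable.
\end{lemma}

\begin{proof}
Let $d$ be the maximum of $j$. Take $\binom{an}{bn}^d$ disjoint copies of $F$ and
independent vertices $o_1,\ldots,o_d$, and join every copy of $v$ to
$o_1,\ldots,o_{j(v)}$. Clearly $\chi(G)\le\chi(F)+1$. Given lists of size $am+t$,
give each $o_i$ any $bm$ of its colors. Each copy of $v$ retains at least
$bmf(v)+t$ colors, which proves the positive assertion.

Now let $L$ be a list assignment on $F$ with sizes $bnf$ and no
$(L:bn)$-coloring. Give the vertices $o_i$ disjoint lists of $an$ new colors.
Index the copies of $F$ by the tuples $(S_1,\ldots,S_d)$ of $bn$-subsets of these
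lists. In the copy with this index, give $v$ the list
$L(v)\cup S_1\cup\cdots\cup S_{j(v)}$, which has size $an$. However the vertices
$o_i$ are colored, the copy indexed by their colors is left with the lists $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
For $n\in B$, apply Lemma~\ref{lem:lift} with $a=k$ and $b=1$ to the graph of
Lemma~\ref{lem:core}. The resulting graph $G_n$ satisfies $\ch_n(G_n)=kn+1$ and
$\ch_m(G_n)\le km$ for all $m\ne n$. Since $\ch_m(K_k)=km$, the disjoint union of
$K_k$ and the graphs $G_n$ with $n\in B$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:rational}}\label{sec:rational}

Lemma~\ref{lem:lift} changes the ratio of list size to multiplicity only by
integers. When $a/b$ is not an integer, we must also remove its fractional part
from the lists, and the removal must be exact at every multiplicity.

Until the final proof, assume that $a/b>4$ has fractional part $\gamma>0$. Thus
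$b\ge2$, and $b\gamma$ is an integer. We write $\{\xi\}$ for the fractional part
of a real number $\xi$. A \emph{remover of strength $\rho$} is a graph $R$ with
ports, together with a function
\[
 f:V(R)\to\{1+\gamma,\ 2+\gamma,\ 3+\gamma,\ 4+\gamma\},
\]
such that the following hold at every multiplicity $\mu$ divisible by $b$.
\begin{itemize}
\item[(R1)] For all lists of sizes $\mu f$, the graph $R$ has a guard of size at
most $\rho\mu$.
\item[(R2)] Every set of $\rho\mu$ colors is forced by $R$ for some lists of
sizes $\mu f$.
\end{itemize}
Attaching a remover to a vertex thus has precisely the effect of shortening its
list by $\rho\mu$. The empty graph is a remover of strength zero.

\begin{lemma}\label{lem:chain}
There is a remover of strength $2+\gamma$ that is a chain of cliques, each of
size at most four after the remover is attached to a vertex.
\end{lemma}

\begin{proof}
Let $\xi_j=\{j\gamma\}$ for $0\le j\le b$, so that $\xi_0=\xi_b=0$. For
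$1\le j\le b$, let $Q_j$ be a set of one vertex if $\xi_j=\xi_{j-1}+\gamma$, and
of two vertices if $\xi_j=\xi_{j-1}+\gamma-1$. In both cases,
\begin{equation}\label{eq:balance}
 |Q_j|+(1-\xi_{j-1})+\xi_j=2+\gamma.
\end{equation}
Take further vertices $v_0,\ldots,v_{b-1}$. Make $Q_j\cup\{v_{j-1},v_j\}$ a
clique for $1\le j<b$. Make $Q_b\cup\{v_{b-1}\}$ a clique as well, and let its
vertices be the ports. Put $f(v_j)=4+\gamma$ for $1\le j<b$, and put
$f=2+\gamma$ at all other vertices.

To prove (R2), take disjoint sets $Y_1,\ldots,Y_b$ of size $(2+\gamma)\mu$, where
$Y_b$ is the set to be forced. Give the list $Y_j$ to the vertices of $Q_j$, and
the list $Y_1$ to $v_0$. For $1\le j<b$, give $v_j$ a subset of $Y_j\cup Y_{j+1}$
of size $(4+\gamma)\mu$. In any $\mu$-fold coloring, suppose that $v_{j-1}$ uses
at least $(1-\xi_{j-1})\mu$ colors of $Y_j$, as it does for $j=1$.
By~\eqref{eq:balance}, the clique $Q_j\cup\{v_{j-1}\}$ leaves at most $\xi_j\mu$
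colors of $Y_j$ unused. If $j<b$, it follows that $v_j$ uses at least
$(1-\xi_j)\mu$ colors of $Y_{j+1}$. By induction, the ports use all of $Y_b$.

To prove (R1), let $L$ have sizes $\mu f$. We first find, for each $j$, sets
$Y_j,Y'_j$ of size $(2+\gamma)\mu$ with the following property: if $\mu$-sets
$S,S'$ satisfy
\begin{equation}\label{eq:caps}
 |S\cap Y_j|\le\xi_j\mu\qquad\text{and}\qquad|S'\cap Y'_j|\le(1-\xi_{j-1})\mu,
\end{equation}
then $Q_j$ has a $\mu$-fold coloring from its lists that avoids $S\cup S'$.

If $Q_j$ has one vertex, take $Y_j=Y'_j$ to be its list and
use~\eqref{eq:balance}. Suppose that $Q_j$ has two vertices, with lists $P$ and
$P'$. Then $\xi_j+(1-\xi_{j-1})=\gamma$. If $|P\cap P'|\ge\gamma\mu$, we can
choose $Y_j=Y'_j\subseteq P\cup P'$ of size $(2+\gamma)\mu$ with at most $\mu$
colors in each of $P\setminus P'$ and $P'\setminus P$. At least $2\mu$ colors of
$Y_j$ lie outside $S\cup S'$, and any $2\mu$ of them can be split into a
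$\mu$-subset of $P$ and a $\mu$-subset of $P'$. If $|P\cap P'|<\gamma\mu$, take
$Y_j=P$ and $Y'_j=P'$. Each list loses at most $(1+\gamma)\mu$ colors to
$S\cup S'$ and so retains at least $\mu$. Their union has more than $4\mu$ colors
and retains at least $2\mu$. Hall's theorem gives the required coloring.

We claim that $Y_b$ is a guard. Let $S_b$ be a $\mu$-set disjoint from $Y_b$. For
$j=b,\ldots,2$ in turn, suppose that $S_j$ has been chosen with
$|S_j\cap Y_j|\le\xi_j\mu$. The set $L(v_{j-1})\setminus S_j$ has at least
$(3+\gamma)\mu$ colors. It therefore contains at least $\mu$ colors outside
$Y_{j-1}$, and at least $\mu$ colors outside $Y'_j$. Form $S_{j-1}$ from
$(1-\xi_{j-1})\mu$ colors of the first kind and $\xi_{j-1}\mu$ further colors of
the second kind. Then
\[
 |S_{j-1}\cap Y_{j-1}|\le\xi_{j-1}\mu,\qquad
 |S_{j-1}\cap Y'_j|\le(1-\xi_{j-1})\mu.
\]
Finally, let $S_0$ be any $\mu$-subset of $L(v_0)\setminus S_1$. Since $\xi_0=0$,
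condition~\eqref{eq:caps} holds with $S=S_j$ and $S'=S_{j-1}$ for every
$1\le j\le b$. Color $v_j$ with $S_j$ for $0\le j<b$, and color each $Q_j$
avoiding $S_j\cup S_{j-1}$. The ports use no color of $S_b$, which proves the
claim.
\end{proof}

\begin{lemma}\label{lem:remover}
There is a remover of strength $\gamma$ whose blocks, after it is attached to a
vertex, are cliques of size at most four.
\end{lemma}

\begin{proof}
Let $\rho_i=\{-i\gamma\}$. We construct a remover $R_i$ of strength $\rho_i$ by
induction, starting with the empty graph $R_0$. For $i\ge1$, the number
\[
 j=2-\rho_i-\gamma+\rho_{i-1}
\]
is an integer strictly between $0$ and $3$. Take an edge $hg$ with port $g$, and
put $f(h)=j+\gamma$ and $f(g)=4+\gamma$. Attach $R_{i-1}$ to $h$, and attach the
remover of Lemma~\ref{lem:chain} to $g$. This shortens the lists of $h$ and $g$
to the sizes $(2-\rho_i)\mu$ and $2\mu$. The two parts of Lemma~\ref{lem:edge}
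now give (R1) and (R2) with strength $\rho_i$. Since $b\gamma$ is an integer,
$\rho_{b-1}=\gamma$, and $R_{b-1}$ is the required remover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The exceptional set of a disjoint union is the union of the exceptional sets, and
$B_{a,b}(K_1)=\varnothing$. It therefore suffices to treat $B=\{n\}$. Apply
Lemma~\ref{lem:core} with $bn$ in place of $n$. We obtain a $3$-colorable graph
$F$ and a function $f:V(F)\to\{1,2,3\}$ such that $F$ is $(bmf:bm)$-choosable if
and only if $m\ne n$. If $a/b$ is an integer, then $a/b\ge3$, and
Lemma~\ref{lem:lift} completes the proof.

Otherwise $a/b>4$ has fractional part $\gamma>0$. Form $F'$ by attaching a
separate copy of the remover of Lemma~\ref{lem:remover} to every vertex of $F$.
Let $f'=f+\gamma$ on $V(F)$, and let $f'$ be the given function on each remover.
Then $F'$ is $4$-colorable. If $m\ne n$, deleting guards as in (R1) shows that
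$F'$ is $(bmf':bm)$-choosable. For $m=n$, start with lists on $F$ of sizes $bnf$
that admit no $bn$-fold coloring. Add $\gamma bn$ new colors to each list, and
use (R2) to force these colors on the attached remover. This shows that $F'$ is
not $(bnf':bn)$-choosable.

All values of $f'$ lie in $\{1+\gamma,\ldots,4+\gamma\}$, so $a/b-f'(v)$ is a
nonnegative integer for every $v$. Lemma~\ref{lem:lift}, applied to $F'$ and
$f'$, gives a $5$-colorable graph $G$ with $B_{a,b}(G)=\{n\}$.
\end{proof}

\section*{Declaration of AI usage}

The arguments and text of this manuscript were produced by an AI system. They
have not been independently refereed.

\end{document}
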